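\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\covol}{\operatorname{cov}}

\begin{document}

\title{A short proof of the common fundamental domain theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Han, Jorgensen and Picioroaga showed that, in a group of polynomial growth, the left action of one uniform lattice and the right action of another have a common tiling system, which is a common fundamental domain when the co-volumes agree. We prove this using only a greedy selection and Fubini's theorem. The proof works for any two lattices, uniform or not, in any $\sigma$-compact locally compact group.
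\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Han and Wang \cite{HW01} found that equality of co-volumes is all that two lattices in $\br^n$ need in order to share a measurable fundamental domain. Under a genericity assumption, this had been proved by Kolountzakis \cite{Kol97}. Dutkay, Han, Jorgensen and Picioroaga \cite{DHJP} extended the result to uniform lattices in locally compact groups of polynomial growth, with one lattice on each side, and they also treated unequal co-volumes. We give a short proof of their theorem. It is stated below as Theorem \ref{thlat}, without the growth and uniformity assumptions, since the proof uses neither.

The proof in \cite{DHJP} has two parts. First, the comparability theorem for measure-preserving actions \cite{Ng73} reduces the problem to an identity for the sets that are invariant under both lattices. Then this identity is obtained by averaging over large balls. The boundary terms are controlled by Breuillard's theorem on the asymptotic volume of balls \cite{Bre14}, and this is where polynomial growth enters. We are not aware of another proof in this generality. More recent work concerns $\br^n$, where the domain can even be chosen bounded \cite{GK25,GKS25,Spy26}; we do not address boundedness.

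We keep the division into two parts and replace both arguments. The tiles are chosen greedily, with no equidecomposition and no comparability theorem. The identity comes from measuring the set $\{(x,y)\in X\times Y\,|\,xy\in A\}$ in two ways, where $X$ and $Y$ are fundamental domains for the two lattices. No balls or asymptotic estimates are involved.

Both steps have antecedents. Greedy exhaustion is a standard device, and it also underlies the comparability theorem. For ergodic couplings, common fundamental domains were constructed by Furman \cite{Fur99}. Proposition \ref{prop} is a measurable version of the double coset argument for common transversals, which goes back to Miller \cite{Mil10}; see \cite{BCZ14} for its formulation with complete bipartite graphs. The computation in Lemma \ref{lemfub} amounts to integrating $\chi_X*\chi_Y$ over $A$. In $\br^n$ this convolution is a well-known common tiling function \cite{KW99}, and \cite[Corollary 2.5]{DHJP} integrates a common tiling function over invariant sets when one is given. Pairs of lattices were also studied by Rieffel \cite{Rie81}, through the associated von Neumann algebras; see also \cite{Wu93}. The identity of Lemma \ref{lemfub} may be known in that setting, and we claim no priority for it.

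All sets below are measurable, and equalities, inclusions and disjointness of sets are understood up to measure zero. Numbered references to \cite{DHJP} are to the arXiv version of March 2009.

\begin{definition}
Let a countable group $\Gamma$ act on the left on a measure space $(M,\cB,m)$, preserving $m$. For a set $P$, write $\Gamma P:=\bigcup_{\gamma\in\Gamma}\gamma P$. The set $P$ is {\it $\Gamma$-invariant} if $\Gamma P=P$. It {\it packs by $\Gamma$} if the sets $\gamma P$, $\gamma\in\Gamma$, are pairwise disjoint. It is a {\it fundamental domain} if it packs and $\Gamma P=M$. For a group $\Lambda$ acting on the right we write $P\Lambda$ and use the same terms.
\end{definition}

Our standing assumptions are as follows. Two countable groups act on $(M,\cB,m)$, $\Gamma$ on the left and $\Lambda$ on the right. The actions preserve $m$ and commute. They have fundamental domains $X$ and $Y$, respectively, of finite positive measure. A set is called {\it bi-invariant} if it is both $\Gamma$-invariant and $\Lambda$-invariant.

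\begin{definition}[\cite{DHJP}]\label{defsys}
Suppose $m(X)\geq m(Y)$, and write $m(X)=(k+\epsilon)m(Y)$, where $k\geq1$ is an integer and $0\leq\epsilon<1$. A {\it common tiling system} is a partition of some fundamental domain for $\Gamma$ into sets $F_1,\dots,F_k,F_\epsilon$, such that each of $F_1,\dots,F_k$ is a fundamental domain for $\Lambda$, while $F_\epsilon$ packs by $\Lambda$ and has measure $\epsilon\,m(Y)$.
\end{definition}

If $m(X)=m(Y)$, then $F_\epsilon$ is null and $F_1$ is a fundamental domain for both groups. In section \ref{gen} we prove the following criterion.

\begin{theorem}\label{thgen}
Under the standing assumptions, let $m(X)\geq m(Y)$ and let $k$ be as in Definition \ref{defsys}. The following are equivalent:
\begin{enumerate}
\item[(i)] There is a common tiling system.
\item[(ii)] Every bi-invariant set $A$ satisfies
$$k\,m(A\cap Y)\leq m(A\cap X)\leq(k+1)\,m(A\cap Y).$$
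\end{enumerate}
In particular, there is a common tiling system if
\begin{equation}\label{eqratio}
m(Y)\,m(A\cap X)=m(X)\,m(A\cap Y)\quad\text{for every bi-invariant }A.
\end{equation}
\end{theorem}

The sufficiency of \eqref{eqratio} is due to \cite[Theorem 1.6]{DHJP}. Its necessity is also asserted there; this is correct for $\epsilon=0$ but can fail for $\epsilon>0$ (Example \ref{exnec}). In section \ref{lat} we show that lattices always satisfy \eqref{eqratio}, and obtain the main theorem.

\begin{theorem}\label{thlat}
Let $\Gamma$ and $\Lambda$ be lattices in a $\sigma$-compact locally compact group $G$, with $\covol_G(\Gamma)\geq\covol_G(\Lambda)$. Then the left action of $\Gamma$ and the right action of $\Lambda$ on $G$ have a common tiling system. If the co-volumes are equal, the two actions have a common fundamental domain.
\end{theorem}

A group of polynomial growth is by definition compactly generated, hence $\sigma$-compact. So Theorem \ref{thlat} contains \cite[Theorem 1.9]{DHJP}.

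\section{General results}\label{gen}

For a $\Gamma$-invariant set $U$ and a $\Lambda$-invariant set $V$, put
$$\mu(U):=m(U\cap X),\qquad \nu(V):=m(V\cap Y).$$
These numbers are finite. If $\mu(U)=0$, then $U=\Gamma(U\cap X)$ is null. In the same way, $\nu(V)=0$ forces $V$ to be null.

\begin{lemma}\label{lemunf}
If $P$ packs by $\Gamma$ and $A$ is $\Gamma$-invariant, then $m(A\cap P)=\mu(A\cap\Gamma P)$. If $P$ packs by $\Lambda$ and $A$ is $\Lambda$-invariant, then $m(A\cap P)=\nu(A\cap P\Lambda)$.
\end{lemma}

\begin{proof}
For the first statement,
$$m(A\cap P)=\sum_{\gamma}m(A\cap P\cap\gamma^{-1}X)=\sum_\gamma m(A\cap\gamma P\cap X)=m(A\cap\Gamma P\cap X).$$
The second is symmetric.
\end{proof}

\begin{lemma}\label{lemgreedy}
Every set $U$ has a subset $F$ which packs by both $\Gamma$ and $\Lambda$ and satisfies $U\subset\Gamma F\cup F\Lambda$.
\end{lemma}

\begin{proof}
The countably many sets $U\cap\gamma X\cap Y\lambda$ cover $U$, and each of them packs by both groups. List them as $P_1,P_2,\dots$ and put
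$$Q_n:=P_n\setminus\bigcup_{i<n}(\Gamma Q_i\cup Q_i\Lambda),\qquad F:=\bigcup_nQ_n.$$
Each $Q_n$ packs by both groups. For $i<n$, the set $Q_n$ misses $\Gamma Q_i$ and $Q_i\Lambda$, so $\Gamma Q_n\cap\Gamma Q_i=\emptyset$ and $Q_n\Lambda\cap Q_i\Lambda=\emptyset$. Hence $F$ packs by both groups. By construction, every $P_n$ lies in $\Gamma F\cup F\Lambda$.
\end{proof}

The next proposition shows that the greedy choice never has to be corrected.

\begin{proposition}\label{prop}
Let $U$ be $\Gamma$-invariant and let $F\subset U$ be as in Lemma \ref{lemgreedy}.
\begin{enumerate}
\item[(a)] If $\mu(A\cap U)\geq\nu(A)$ for every bi-invariant $A$, then $F\Lambda=M$.
\item[(b)] If $\mu(A\cap U)\leq\nu(A)$ for every bi-invariant $A$, then $\Gamma F=U$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $W:=U\setminus\Gamma F$ is $\Gamma$-invariant, the set $V:=M\setminus F\Lambda$ is $\Lambda$-invariant, and they are disjoint because $U\subset\Gamma F\cup F\Lambda$. For bi-invariant $A$, Lemma \ref{lemunf} gives $\mu(A\cap\Gamma F)=m(A\cap F)=\nu(A\cap F\Lambda)$. Since $\Gamma F\subset U$, it follows that
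\begin{equation}\label{eqbal}
\mu(A\cap W)-\nu(A\cap V)=\mu(A\cap U)-\nu(A).
\end{equation}
The sets $\Gamma V$ and $W\Lambda$ are bi-invariant, because the actions commute.

(a) Take $A=\Gamma V$. It contains $V$, and it misses $W$ since $W$ is $\Gamma$-invariant and misses $V$. Then \eqref{eqbal} gives $-\nu(V)\geq0$, so $V$ is null.

(b) Take $A=W\Lambda$. It contains $W$, and it misses $V$ since $V$ is $\Lambda$-invariant and misses $W$. Then \eqref{eqbal} gives $\mu(W)\leq0$, so $W$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}]
(ii)$\Rightarrow$(i). Let $U_0:=M$. For $j=1,\dots,k+1$, choose $F_j\subset U_{j-1}$ by Lemma \ref{lemgreedy} and put $U_j:=U_{j-1}\setminus\Gamma F_j$. We show by induction that, for $0\leq j\leq k$,
\begin{equation}\label{eqind}
\mu(A\cap U_j)=\mu(A)-j\,\nu(A)\quad\text{for every bi-invariant }A.
\end{equation}
This is clear for $j=0$. If it holds for some $j<k$, then $\mu(A\cap U_j)\geq\nu(A)$ by (ii). So $F_{j+1}$ is a fundamental domain for $\Lambda$, by Proposition \ref{prop}(a). Lemma \ref{lemunf} now gives $\mu(A\cap\Gamma F_{j+1})=m(A\cap F_{j+1})=\nu(A)$, which proves \eqref{eqind} for $j+1$.

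For $j=k$, \eqref{eqind} and (ii) give $\mu(A\cap U_k)\leq\nu(A)$. So $\Gamma F_{k+1}=U_k$, by Proposition \ref{prop}(b). Thus the sets $\Gamma F_1,\dots,\Gamma F_{k+1}$ partition $M$. As each $F_j$ packs by $\Gamma$, the sets $F_1,\dots,F_{k+1}$ partition a fundamental domain for $\Gamma$. We have seen that $F_1,\dots,F_k$ are fundamental domains for $\Lambda$. Finally, $F_\epsilon:=F_{k+1}$ packs by $\Lambda$, and
$$m(F_\epsilon)=\mu(U_k)=m(X)-k\,m(Y)=\epsilon\,m(Y).$$

(i)$\Rightarrow$(ii). For bi-invariant $A$, Lemma \ref{lemunf} gives
$$\mu(A)=\sum_{j=1}^km(A\cap F_j)+m(A\cap F_\epsilon)=k\,\nu(A)+\nu(A\cap F_\epsilon\Lambda),$$
and the last term lies between $0$ and $\nu(A)$.

Condition \eqref{eqratio} says that $\mu(A)=(k+\epsilon)\nu(A)$, so it implies (ii).
\end{proof}

If $\epsilon=0$, then $F_\epsilon$ is null, and the last display shows that \eqref{eqratio} is also necessary. In general it is not.

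\begin{example}\label{exnec}
We modify \cite[Example 2.6]{DHJP}. Let $\Gamma=\Lambda=\bz$ act on $M=\br\times\{0,1\}$ by $n\cdot(x,i)=(x+2^in,i)$ and $(x,i)\cdot n=(x+n,i)$. Put $F_1:=[0,1)\times\{0,1\}$ and $F_\epsilon:=[1,2)\times\{1\}$. We may take $Y=F_1$ and $X=F_1\cup F_\epsilon$. Then $m(X)=3$, $m(Y)=2$, and $F_1,F_\epsilon$ is a common tiling system with $k=1$ and $\epsilon=\frac12$. But $A=\br\times\{0\}$ has $m(A\cap X)=m(A\cap Y)=1$, so \eqref{eqratio} fails.
\end{example}

\section{Lattices}\label{lat}

Let $G$ be a $\sigma$-compact locally compact group with left Haar measure $m$. A {\it lattice} is a discrete, hence countable, subgroup $\Gamma$ whose left action on $G$ has a fundamental domain $X$ of finite measure. By Lemma \ref{lemunf}, all such domains have the same measure $\covol_G(\Gamma)>0$. For each $g\in G$, the set $Xg$ is one of them, so $m(Xg)=m(X)$ and $G$ is unimodular. Therefore right translations and inversion preserve $m$, and $X^{-1}$ is a fundamental domain of the same measure for the right action of $\Gamma$.

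Thus two lattices $\Gamma$ and $\Lambda$, acting on the left and on the right, satisfy the standing assumptions, with $m(X)=\covol_G(\Gamma)$ and $m(Y)=\covol_G(\Lambda)$.

\subsection{Arbitrary pairs of lattices}
We use Fubini's theorem in the following form \cite[Section 7.4]{Fol99}: for a Borel set $E\subset G\times G$, the measures of the sections of $E$ are Borel functions, and
$$\int_Gm\{x\,|\,(x,y)\in E\}\,dm(y)=\int_Gm\{y\,|\,(x,y)\in E\}\,dm(x).$$
This holds for every $\sigma$-finite Radon measure. For second countable $G$ it is the usual theorem on product measures.

\begin{lemma}\label{lemfub}
If $A\subset G$ satisfies $\Gamma A=A=A\Lambda$, then
$$m(Y)\,m(A\cap X)=m(X)\,m(A\cap Y).$$
\end{lemma}

\begin{proof}
After changing $A$, $X$ and $Y$ by null sets, we may assume that they are Borel. Let
$$E:=\{(x,y)\in X\times Y\,|\,xy\in A\}.$$
For every $y$, the set $Xy$ is a fundamental domain for the left action of $\Gamma$. For every $x$, the set $xY$ is a fundamental domain for the right action of $\Lambda$. So the invariance of $m$ and Lemma \ref{lemunf} give
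\begin{align*}
m\{x\in X\,|\,xy\in A\}&=m(A\cap Xy)=m(A\cap X),\\
m\{y\in Y\,|\,xy\in A\}&=m(A\cap xY)=m(A\cap Y).
\end{align*}
Integrate the first line over $y\in Y$ and the second over $x\in X$. The results are equal, by Fubini's theorem applied to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlat}]
Lemma \ref{lemfub} is condition \eqref{eqratio}, so Theorem \ref{thgen} gives a common tiling system. If the co-volumes are equal, its first set $F_1$ is a common fundamental domain.
\end{proof}

\subsection{The modular group}
We end with a case that is not covered by \cite{DHJP}.

\begin{corollary}
In $G=\mathrm{PSL}_2(\br)$, let $\Gamma=\mathrm{PSL}_2(\bz)$ act on the left, and let the orientation-preserving $(3,4,4)$ triangle group $\Lambda$ act on the right. The two actions have a common fundamental domain.
\end{corollary}

\begin{proof}
Normalize $m$ so that the co-volume of a lattice is the area of the corresponding quotient of the hyperbolic plane. By the Gauss--Bonnet formula,
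$$\covol_G(\Gamma)=2\pi\left(1-\tfrac12-\tfrac13\right)=2\pi\left(1-\tfrac13-\tfrac14-\tfrac14\right)=\covol_G(\Lambda),$$
and Theorem \ref{thlat} applies.
\end{proof}

Here $G$ has exponential growth, and $\Lambda$ is uniform while $\Gamma$ is not.

\end{document}
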